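\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\epsilon_{\mu\nu\rho\sigma}}

\begin{document}

\title[From one trace to two by a scalar shift]{The spectral action of fuzzy geometries: from one trace to two by a scalar shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial spectral action of a fuzzy geometry consists of a single-trace part and a bi-tracial part. P\'erez-S\'anchez computed both with chord diagrams, his main result being the quartic action of four-dimensional geometries in arbitrary signature. We give a short derivation in two steps. The single-trace part is a sum of eight squares, and the bi-tracial part is read off from it by adding multiples of the identity to the matrices. The quartic formula in the arXiv text of his paper turns out to need corrections. We exhibit a counterexample in each signature and prove the corrected formula in the same generality. The method also gives his sextic formula in dimension two in a few lines. The self-adjointness properties that he verified in low degree are proved for every polynomial and every even dimension.
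\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral action principle \cite{CC} assigns to a geometry the number $\Tr f(D)$, where $D$ is its Dirac operator. For Barrett's fuzzy geometries \cite{Bar}, $D$ is parametrized by finitely many $N\times N$ matrices. If $f$ is a polynomial, the integral of $\mathrm e^{-\Tr f(D)}$ over all Dirac operators is therefore a multimatrix model. To study this model one first has to write its action in terms of the matrices.

Barrett and Glaser did so for quartic $f$ and several geometries of dimension $d\leq3$ \cite[App.~A]{BG}. P\'erez-S\'anchez \cite{PS} then treated even dimensions systematically. His main claim \cite[Prop.~5.4]{PS} is an explicit formula for $\Tr D^4$ in $d=4$ and any signature. Its proof sorts chord diagrams of up to twelve points into six types and finds their signs. For each type it then runs through the ways of distributing four matrices between two traces. A similar enumeration gives $\Tr D^6$ in $d=2$ \cite[Prop.~4.1, App.~B]{PS}. We know of no other explicit evaluation of the full four-dimensional action in general signature.

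This paper removes both enumerations. The first is avoided by squaring a Dirac operator before taking any trace. The only gamma-matrix trace then needed is that a nonempty product of distinct gamma matrices is traceless. The second is avoided by the following observation. In all the cases above, the shorter factor in a product of two traces does not depend on the order of its letters. Those letters may thus be treated as commuting scalars, and the bi-tracial part becomes a Taylor expansion of the single-trace part (Proposition~\ref{shift}). Commutators are unaffected by scalar shifts, which leaves little to expand.

A caveat concerns the statement itself. \emph{As printed in the arXiv text, \cite[Prop.~5.4]{PS} is false}: some coefficients are wrong and one family of words is missing. What we prove is the corrected identity, for all signatures, all $N$ and all eight matrices (Proposition~\ref{main}). All our references to \cite{PS} are to the arXiv text. We have not compared it with the journal version.

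Several ingredients are borrowed. The tensor form \eqref{tensor} is from \cite[Sec.~2.4]{BG}. The expansion \eqref{Tj} appears in \cite[Sec.~3]{PS}, and the symmetry between its two traces is checked in that paper case by case. For a single matrix the expansion is the binomial formula of \cite[Sec.~2.1]{KP}. Equation \eqref{square} is a Weitzenb\"ock formula, a version of which P\'erez-S\'anchez obtained for his Yang--Mills--Higgs model \cite{PS2}. Replacing monomials by moments is the classical umbral device \cite{Rota}. Our contribution is Proposition~\ref{shift} and its combination with \eqref{square}. Starting from Barrett's parametrization of $D$, everything we use is proved below.

Section~\ref{sec:fuzzy} fixes the notation and Section~\ref{sec:shift} proves the shift formula. Sections~\ref{sec:d2} and~\ref{sec:d4} apply it in dimensions two and four, and can be read independently of each other. Section~\ref{sec:sa} deals with self-adjointness, and is followed by the conclusions and an outlook. Appendix~\ref{app} multiplies out the main formula and compares it with \cite{PS}.

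\section{Fuzzy geometries and their Dirac operators}\label{sec:fuzzy}

\subsection{Gamma matrices}
Fix a signature $(p,q)$ with $d=p+q$ even and positive. Let $e_\mu=1$ for $\mu\leq p$ and $e_\mu=-1$ for $p<\mu\leq d$. The gamma matrices $\gamma^1,\dots,\gamma^d$ are anticommuting unitaries on the spinor space $V=\mathbb C^{2^{d/2}}$, with $(\gamma^\mu)^2=e_\mu$.

For $I\subset\{1,\dots,d\}$, let $\Gamma^I$ be the product of the $\gamma^\mu$, $\mu\in I$, in increasing order. Its square is a sign $e_I$, so $(\Gamma^I)^*=e_I\Gamma^I$. With $\tau=\Tr_V/\dim V$ and $\triangle$ the symmetric difference,
\begin{equation}\label{cliff}
\Gamma^I\Gamma^J=\pm\Gamma^{I\triangle J},\qquad \tau(\Gamma^I)=0\quad\text{for } I\neq\emptyset .
\end{equation}
The trace vanishes because $\Gamma^I$ anticommutes with some $\gamma^\mu$: take $\mu\in I$ if $|I|$ is even, and $\mu\notin I$ if $|I|$ is odd.

\subsection{The Dirac operator in even dimensions}
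From now on $I,J$ run over the $2^{d-1}$ subsets of odd size. The Dirac operators of the fuzzy $(p,q)$-geometry act on $V\otimes M_N(\mathbb C)$. By \cite{Bar}, they are the operators
\begin{equation}\label{dirac}
D=\sum_I\Gamma^I\otimes k_I,\qquad k_I(\psi)=K_I\psi+e_I\psi K_I,\qquad K_I^*=e_IK_I\in M_N(\mathbb C).
\end{equation}
This is also the starting point of \cite{PS}, and may be taken as the definition of $D$. Since $e_IK_I^T$ is the entrywise conjugate $\overline{K_I}$, identifying $M_N(\mathbb C)$ with $\mathbb C^N\otimes\mathbb C^N$ gives
\begin{equation}\label{tensor}
k_I=K_I\otimes1+1\otimes\overline{K_I}.
\end{equation}
Throughout, $\tr{\,\cdot\,}$ denotes the \emph{unnormalized} trace of an $N\times N$ matrix.

\section{Computing the spectral action by a scalar shift}\label{sec:shift}

\subsection{The general structure}
For any tuple $Z=(Z_I)$ of square matrices of equal size, put
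\begin{equation}\label{W}
\sD(Z)=\sum_I\Gamma^I\otimes Z_I,\qquad
W_m(Z)=\frac{\Tr\sD(Z)^m}{\dim V}=\sum_w c_w\Tr Z_w .
\end{equation}
Here $w=(I_1,\dots,I_m)$ runs over the words of length $m$, and $Z_w=Z_{I_1}\cdots Z_{I_m}$. By \eqref{cliff}, the coefficient $c_w=\tau(\Gamma^{I_1}\cdots\Gamma^{I_m})$ lies in $\{0,\pm1\}$ and vanishes for odd $m$.

We want $W_m(k)=\Tr D^m/\dim V$, and shall obtain it from the single trace $W_m(K)$. Let $t=(t_I)$ be commuting scalar variables. Write $W_m^{(j)}$ for the part of degree $j$ in $t$ of $W_m(K+t)$, where $K+t=(K_I+t_I1_N)$.

\begin{prop}\label{shift}
Let $m=2n$, where either $n\in\{1,2\}$, or $n=3$ and $d=2$. Then
\begin{equation}\label{E}
\E(t_{I_1}\cdots t_{I_j})=e_{I_1}\cdots e_{I_j}\tr{K_{I_1}\cdots K_{I_j}}\qquad(j\leq n)
\end{equation}
defines a linear functional on the polynomials in $t$ of degree at most $n$. Moreover, $\Tr D^m/\dim V=N\cS_m+\cB_m$, with
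\[
\cS_m=2W_m(K),\qquad
\cB_m=\E\big[\,2W_m^{(1)}+\dots+2W_m^{(n-1)}+W_m^{(n)}\big].
\]
\end{prop}

\begin{proof}
Every rearrangement of a word of length at most two, or of length three in two letters, is a rotation. So $\E$ is well defined, and $\E(t_v)=\tr{(K_v)^*}=\overline{\tr{K_v}}$ for each word $v$ of length at most $n$.

Let $w|\Upsilon$ be the subword of $w$ in the positions $\Upsilon\subset\{1,\dots,m\}$. Multiplying out gives
\begin{equation}\label{Tj}
W_m(K\otimes1+s\,1\otimes\overline K)=\sum_{j=0}^m s^jT_j,\qquad
T_j=\sum_w c_w\sum_{|\Upsilon|=j}\tr{K_{w|\Upsilon^c}}\,\overline{\tr{K_{w|\Upsilon}}}.
\end{equation}
Exchanging $\Upsilon$ with its complement shows that $T_{m-j}=\overline{T_j}$. For real $s$ the operator $\sD(K\otimes1+s\,1\otimes\overline K)$ is self-adjoint, so all $T_j$ are real. Taking $s=1$, we get
\[
W_m(k)=2T_0+2T_1+\dots+2T_{n-1}+T_n,\qquad T_0=NW_m(K).
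\]
Multiplying out $W_m(K+t)$ gives the same sums as in \eqref{Tj}, with $t_{w|\Upsilon}$ in place of $\overline{\tr{K_{w|\Upsilon}}}$. Hence $T_j=\E W_m^{(j)}$ for $j\leq n$.
\end{proof}

\subsection{Terms common to all even dimensions}
By \eqref{cliff}, the coefficient of $1_V$ in $\sD(K)^2$ is $Q=\sum_Ie_IK_I^2$. The shift acts on it by
\begin{equation}\label{Qshift}
Q\mapsto Q+2\ell+r,\qquad \ell=\sum_Ie_It_IK_I,\qquad r=\sum_Ie_It_I^2 .
\end{equation}
Since $W_2(K)=\tr Q$, Proposition~\ref{shift} gives the quadratic action \cite[Prop.~3.5]{PS} for even $d$:
\begin{equation}\label{D2}
\frac{\Tr D^2}{\dim V}=2N\tr Q+2\sum_I\tr{K_I}^2 .
\end{equation}
Likewise, $\tr{Q^2}$ is a summand of $W_4(K)$. After the shift, its parts of degree one and two are $4\tr{\ell Q}$ and $2r\tr Q+4\tr{\ell^2}$. Its contribution to $\cB_4$ is therefore
\begin{equation}\label{BQ}
\cB^Q=8\sum_I\tr{K_I}\tr{K_IQ}+2\tr Q^2+4\sum_{I,J}\tr{K_IK_J}^2 .
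\end{equation}

\section{Two-dimensional geometries in any signature}\label{sec:d2}

Here $Q=e_1K_1^2+e_2K_2^2$. Put $C=[K_1,K_2]$ and $R=Q^2-e_1e_2C^2$.

\begin{prop}\label{two}
For $p+q=2$ one has $\frac12\Tr D^4=2N\tr R+\cB^Q$ and $\frac12\Tr D^6=N\cS_6+\cB_6$, where
\begin{align*}
\cS_6&=2\tr{Q^3-3e_1e_2QC^2},\\
\cB_6&=12\sum_\mu\tr{K_\mu}\tr{K_\mu R}+6\tr Q\tr R
 +24\sum_{\mu,\nu}\tr{K_\mu K_\nu}\tr{K_\mu K_\nu Q}\\
&\quad+12\sum_\mu\tr{K_\mu Q}^2+8\sum_{\mu,\nu,\rho}\tr{K_\mu K_\nu K_\rho}^2 .
\end{align*}
\end{prop}

\begin{proof}
We have $\sD(K)^2=1\otimes Q+\gamma^1\gamma^2\otimes C$, where $\gamma^1\gamma^2$ is traceless with square $-e_1e_2$. So $W_4(K)=\tr R$ and $W_6(K)=\tr{Q^3-3e_1e_2QC^2}$, for arbitrary matrices $K_1,K_2$. The shift fixes $C$. Thus $\cB_4=\cB^Q$, and \eqref{Qshift} gives
\[
W_6^{(1)}=6\tr{\ell R},\qquad W_6^{(2)}=3r\tr R+12\tr{\ell^2Q},\qquad
W_6^{(3)}=12r\tr{\ell Q}+8\tr{\ell^3}.
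\]
Proposition~\ref{shift} turns these five terms into the five terms of $\cB_6$.
\end{proof}

When multiplied out, the sextic formula is that of \cite[Prop.~4.1]{PS}.

\section{Four-dimensional geometries in any signature}\label{sec:d4}

\subsection{Notation}
For $d=4$ the odd sets are the singletons $\mu$ and their complements $\hat\mu$. As in \cite{PS}, write $X_\mu=K_{\hat\mu}$. Put
\[
\omega=\gamma^1\gamma^2\gamma^3\gamma^4,\qquad \eta=-\omega^2=(-1)^{q+1},\qquad
Y_\mu=(-1)^{\mu-1}e_\mu X_\mu .
\]
The matrix $\omega$ anticommutes with each $\gamma^\mu$, and $\gamma^\mu\omega=(-1)^{\mu-1}e_\mu\Gamma^{\hat\mu}$. Hence $e_{\hat\mu}=\eta e_\mu$ and, omitting tensor signs,
\begin{equation}\label{chiral}
\sD(K)=\sum_\mu\gamma^\mu(K_\mu+\omega Y_\mu).
\end{equation}
Let $\eps$ be the alternating symbol with $\epsilon_{1234}=1$. Write $K\cdot Y=\sum_\mu e_\mu K_\mu Y_\mu$, and similarly for other pairs. Then $Q=K\cdot K+\eta\,Y\cdot Y$. We also need the quadratic polynomials
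\begin{gather*}
C=K\cdot Y-Y\cdot K,\qquad F_{\mu\nu}=[K_\mu,K_\nu]+\eta[Y_\mu,Y_\nu],\\
A_{\mu\nu}=\{K_\mu,Y_\nu\}-\{K_\nu,Y_\mu\},\qquad
G_{\mu\nu}=A_{\mu\nu}-e_\mu e_\nu\sum_{\rho<\sigma}\eps F_{\rho\sigma}=-G_{\nu\mu}.
\end{gather*}

\subsection{Main claim}

\begin{prop}\label{main}
For every signature with $p+q=4$, every $N$ and every Dirac operator \eqref{dirac}, one has $\frac14\Tr D^4=N\cS_4+\cB_4$, where
\begin{equation}\label{S4}
\cS_4=2\tr{Q^2}-2\eta\tr{C^2}+\eta\sum_{\mu,\nu}e_\mu e_\nu\tr{G_{\mu\nu}^2}
\end{equation}
and, with $M_{\mu\nu}=\tr{K_\mu Y_\nu}$,
\begin{equation}\label{B4}
\begin{aligned}
\cB_4={}&8\sum_I\tr{K_I}\tr{K_IQ}+2\tr Q^2+4\sum_{I,J}\tr{K_IK_J}^2\\
&+8\sum_{\mu,\nu}e_\nu\big(\eta\tr{K_\mu}\tr{G_{\mu\nu}Y_\nu}-\tr{Y_\mu}\tr{G_{\mu\nu}K_\nu}\big)\\
&+8\eta\tr{K\cdot K}\tr{Y\cdot Y}-8\tr{K\cdot Y}^2\\
&+8\sum_{\mu,\nu}\big(2M_{\mu\nu}^2-M_{\mu\nu}M_{\nu\mu}-\eta\tr{K_\mu K_\nu}\tr{Y_\mu Y_\nu}\big).
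\end{aligned}
\end{equation}
In the first line, $K_I$ and $K_J$ run over all eight matrices $K_\mu,X_\mu$.
\end{prop}

\begin{proof}
\emph{The square.} By \eqref{chiral},
\[
\sD(K)^2=\sum_{\mu,\nu}\gamma^\mu\gamma^\nu(K_\mu-\omega Y_\mu)(K_\nu+\omega Y_\nu)
=Q+\omega C+\sum_{\mu<\nu}\gamma^\mu\gamma^\nu(F_{\mu\nu}+\omega A_{\mu\nu}).
\]
For distinct indices, $\omega=\eps\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma$ (no sum), so $\gamma^\rho\gamma^\sigma=-e_\mu e_\nu\eps\gamma^\mu\gamma^\nu\omega$. Therefore
\begin{equation}\label{square}
\sD(K)^2=Q+\omega C+\sum_{\mu<\nu}\gamma^\mu\gamma^\nu\omega\,G_{\mu\nu}.
\end{equation}
The eight matrices $1$, $\omega$, $\gamma^\mu\gamma^\nu\omega$ have squares $1$, $-\eta$, $\eta e_\mu e_\nu$. By \eqref{cliff}, the product of two different ones is traceless. Thus, for arbitrary matrices $K_\mu,Y_\mu$,
\begin{equation}\label{W4}
W_4(K)=\tr{Q^2}-\eta\tr{C^2}+\frac\eta2\sum_{\mu,\nu}e_\mu e_\nu\tr{G_{\mu\nu}^2}.
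\end{equation}
By Proposition~\ref{shift} this gives \eqref{S4}.

\smallskip
\emph{The shift.} Add scalars $a_\mu$ to $K_\mu$ and $b_\mu$ to $Y_\mu$. The functional $\E$ replaces $a_\mu$ by $e_\mu K_\mu$ and $b_\mu$ by $\eta e_\mu Y_\mu$, under a second trace. The term $\tr{Q^2}$ contributes \eqref{BQ}, the first line of \eqref{B4}. The sums of commutators $C$ and $F_{\mu\nu}$ do not change, while
\[
G_{\mu\nu}\mapsto G_{\mu\nu}+2(U_{\mu\nu}-U_{\nu\mu})+2(a_\mu b_\nu-a_\nu b_\mu),\qquad
U_{\mu\nu}=a_\mu Y_\nu-b_\mu K_\nu .
\]
So the parts of degree one and two of the last term of \eqref{W4} are
\[
4\eta\sum_{\mu,\nu}e_\mu e_\nu\tr{G_{\mu\nu}U_{\mu\nu}}
\qquad\text{and}\qquad
4\eta\sum_{\mu,\nu}e_\mu e_\nu\tr{U_{\mu\nu}^2-U_{\mu\nu}U_{\nu\mu}+a_\mu b_\nu G_{\mu\nu}}.
\]
Applying $2\E$ to the former gives the second line of \eqref{B4}. For the latter, note that $\tr{G_{\mu\nu}}=2(M_{\mu\nu}-M_{\nu\mu})$. With all sums over $\mu,\nu$, its three summands give
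\begin{align*}
4\eta\,\E\sum e_\mu e_\nu\tr{U_{\mu\nu}^2}&=8\eta\tr{K\cdot K}\tr{Y\cdot Y}-8\tr{K\cdot Y}^2,\\
-4\eta\,\E\sum e_\mu e_\nu\tr{U_{\mu\nu}U_{\nu\mu}}&=8\sum\big(M_{\mu\nu}^2-\eta\tr{K_\mu K_\nu}\tr{Y_\mu Y_\nu}\big),\\
4\eta\,\E\sum e_\mu e_\nu a_\mu b_\nu\tr{G_{\mu\nu}}&=8\sum\big(M_{\mu\nu}^2-M_{\mu\nu}M_{\nu\mu}\big).
\end{align*}
These add up to the last two lines of \eqref{B4}.
\end{proof}

\begin{remark}[Counterexamples to the printed formula]\label{counter}
In any signature take $N=2$, $K_1=\alpha\operatorname{diag}(1,-1)$ and $X_1=\beta\operatorname{diag}(1,-1)$, with $\alpha^2=e_1$ and $\beta^2=\eta e_1$. Let the other six matrices vanish. Then $\gamma^1$ and $\Gamma^{\hat1}$ anticommute, while $k_1$ and $k_{\hat1}$ commute. So $D^2=1\otimes(e_1k_1^2+\eta e_1k_{\hat1}^2)$. On the $(i,j)$ matrix unit the second factor has eigenvalue $4+2(1+\eta)e_1(-1)^{i+j}$, whence
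\[
\tfrac14\Tr D^4=96+32\eta .
\]
Proposition~\ref{main} gives $\cS_4=16$ and $\cB_4=64+32\eta$, in agreement. The formula of \cite[Prop.~5.4]{PS} gives the same $\cB_4$ but $\cS_4=12$, for a total of $88+32\eta$.

Changing coefficients is not enough to repair it. Take $(p,q)=(3,1)$ and $N=1$, with only the real numbers $K_1,K_2,X_1,X_2$ nonzero. Then $D=2\sD(K)$, and \eqref{W4} gives
\[
\tfrac14\Tr D^4=16(K_1^2+K_2^2+X_1^2+X_2^2)^2+64(K_1X_2+K_2X_1)^2 .
\]
This contains $128K_1K_2X_1X_2$, but no term of the printed formula involves these four letters together.
\end{remark}

\subsection{The Riemannian and Lorentzian cases}
In signature $(0,4)$ one has $e_\mu=\eta=-1$. The $K_\mu$ are anti-Hermitian, the $Y_\mu=(-1)^\mu X_\mu$ are Hermitian, and
\[
\cS_4^{\mathrm{Riemann}}=2\Big\langle Q^2+C^2-\sum_{\mu<\nu}G_{\mu\nu}^2\Big\rangle .
\]
In signature $(1,3)$ one has $(e_\mu)=(1,-1,-1,-1)$, $\eta=1$ and $Y=(X_1,X_2,-X_3,X_4)$. Here $K_1,Y_1$ are Hermitian, the other six matrices are anti-Hermitian, and
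\[
\cS_4^{\mathrm{Lorentz}}=2\Big\langle Q^2-C^2-\sum_{1<\nu}G_{1\nu}^2+\sum_{1<\mu<\nu}G_{\mu\nu}^2\Big\rangle .
\]
The bi-tracial and quadratic terms are \eqref{B4} and \eqref{D2} with the same values of $e_\mu$ and $\eta$.

\section{Self-adjointness of the noncommutative polynomials}\label{sec:sa}

With free probability in view, \cite[Cor.~6.3]{PS} checks that the polynomials in the computed examples are self-adjoint or anti-self-adjoint up to cyclic reordering. That paper suggests that this holds in general. It does, and no reordering is needed. Let $\mathcal F$ be the real free algebra on letters $z_I$, with the order-reversing involution given by $z_I^*=e_Iz_I$. Put $\mathcal F_\pm=\{\Phi\in\mathcal F:\Phi^*=\pm\Phi\}$.

\begin{prop}\label{sa}
Let $d$ be even and let $f=\sum_{m\geq1}f_mx^m$ be a real polynomial. There are finitely many $P,\Phi_i,\Psi_i\in\mathcal F$, independent of $N$ and without constant terms, such that
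\[
\frac{\Tr f(D)}{\dim V}=2N\tr{P(K)}+\sum_i\tr{\Phi_i(K)}\tr{\Psi_i(K)} .
\]
Here $P\in\mathcal F_+$, and for each $i$ the polynomials $\Phi_i,\Psi_i$ lie both in $\mathcal F_+$ or both in $\mathcal F_-$.
\end{prop}

\begin{proof}
Let $P=\sum_wf_{|w|}c_wz_w$. Since $c_w$ is real, taking the adjoint under $\tau$ shows that $c_{(I_1,\dots,I_m)}=e_{I_1}\cdots e_{I_m}c_{(I_m,\dots,I_1)}$. This says that $P^*=P$.

Let $\Delta:\mathcal F\to\mathcal F\otimes\mathcal F$ be the usual coproduct, the homomorphism with $\Delta z_I=z_I\otimes1+1\otimes z_I$. It intertwines $*$ with $*\otimes*$. So $\Delta P-P\otimes1-1\otimes P$, which involves only nonempty words, is fixed by $*\otimes*$. It can therefore be written as $\sum_i\varepsilon_i\Phi_i\otimes\Psi_i$, with $\varepsilon_i=\pm1$ and $\Phi_i,\Psi_i\in\mathcal F_{\varepsilon_i}$ without constant terms. By \eqref{tensor} and \eqref{W}, $\Tr f(D)/\dim V$ is the image of $\Delta P$ under
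\[
\Phi\otimes\Psi\mapsto\tr{\Phi(K)}\,\overline{\tr{\Psi(K)}}=\tr{\Phi(K)}\tr{\Psi^*(K)}.\qedhere
\]
\end{proof}

\section{Conclusions}

In every case evaluated in \cite[Secs.~4 and 5]{PS}, the spectral action follows from the square of the operator $\sD(K)$ on $V\otimes\mathbb C^N$ and one Taylor expansion. In dimension four this gives the corrected quartic action \eqref{S4}--\eqref{B4} for all five signatures at once, with no case analysis.

\section{Outlook}

Proposition~\ref{shift} applies to $\Tr D^4$ in every even dimension, so for $d\geq6$ it remains only to work out $\sD(K)^2$ and shift it. For higher powers its proof still gives all terms in which one trace has at most two letters, or at most three if $d=2$. Longer traces depend on the order of their letters, which commuting shifts cannot record.

\appendix
\section{The quartic action word by word}\label{app}

This appendix is not needed for Proposition~\ref{main}. It rewrites the result for comparison with \cite{PS}. We abbreviate $\sum_{\mu,\nu}e_\mu e_\nu$ by $\sum'$. Unprimed sums run over all the indices shown.

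\subsection{Expansion}
For distinct indices $\eta e_\mu e_\nu=-e_\rho e_\sigma$, so \eqref{S4} reads
\[
\cS_4=2\tr{Q^2}-2\eta\tr{C^2}+{\sum}'\tr{\eta A_{\mu\nu}^2-F_{\mu\nu}^2}-\eta\sum\eps\tr{A_{\mu\nu}F_{\rho\sigma}} .
\]
Put $u=\sum'\tr{K_\mu K_\nu Y_\mu Y_\nu}$, $v=\sum'\tr{K_\mu K_\nu Y_\nu Y_\mu}$ and $y=\tr{(K\cdot Y)^2+(Y\cdot K)^2}$. Cyclicity of the trace gives
\begin{align*}
\tr{C^2}&=y-2v,\\
{\sum}'\tr{A_{\mu\nu}^2}&=4{\sum}'\tr{K_\mu^2Y_\nu^2+(K_\mu Y_\nu)^2}-2y-4u,\\
{\sum}'\tr{F_{\mu\nu}^2}&=2{\sum}'\tr{(K_\mu K_\nu)^2-K_\mu^2K_\nu^2+(Y_\mu Y_\nu)^2-Y_\mu^2Y_\nu^2}+4\eta(u-v),\\
\sum\eps\tr{A_{\mu\nu}F_{\rho\sigma}}&=8\sum\eps\tr{\eta K_\mu Y_\nu Y_\rho Y_\sigma-Y_\mu K_\nu K_\rho K_\sigma}.
\end{align*}
Hence
\begin{align*}
\cS_4={}&{\sum}'\tr{4K_\mu^2K_\nu^2-2(K_\mu K_\nu)^2+4Y_\mu^2Y_\nu^2-2(Y_\mu Y_\nu)^2}\\
&+4\eta{\sum}'\tr{2K_\mu^2Y_\nu^2+(K_\mu Y_\nu)^2}\\
&-4\eta{\sum}'\tr{K_\mu Y_\mu K_\nu Y_\nu+Y_\mu K_\mu Y_\nu K_\nu+[K_\mu,K_\nu][Y_\mu,Y_\nu]}\\
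&+8\sum\eps\tr{\eta Y_\mu K_\nu K_\rho K_\sigma-K_\mu Y_\nu Y_\rho Y_\sigma}.
\end{align*}
Inserting the definitions of $Q$ and $G_{\mu\nu}$ into \eqref{B4} gives
\begin{align*}
\cB_4={}&8\sum e_\nu\tr{K_\mu}\tr{K_\mu K_\nu^2+3\eta K_\mu Y_\nu^2-\eta Y_\mu\{K_\nu,Y_\nu\}}\\
&+8\sum e_\nu\tr{Y_\mu}\tr{\eta Y_\mu Y_\nu^2+3Y_\mu K_\nu^2-K_\mu\{K_\nu,Y_\nu\}}\\
&+8\sum e_\mu\eps\tr{Y_\mu}\tr{K_\nu K_\rho K_\sigma+\eta K_\nu Y_\rho Y_\sigma}\\
&-8\sum e_\mu\eps\tr{K_\mu}\tr{Y_\nu Y_\rho Y_\sigma+\eta Y_\nu K_\rho K_\sigma}\\
&+{\sum}'\big(2\tr{K_\mu^2}\tr{K_\nu^2}+2\tr{Y_\mu^2}\tr{Y_\nu^2}+12\eta\tr{K_\mu^2}\tr{Y_\nu^2}-8\tr{K_\mu Y_\mu}\tr{K_\nu Y_\nu}\big)\\
&+\sum\big(4\tr{K_\mu K_\nu-\eta Y_\mu Y_\nu}^2+24\tr{K_\mu Y_\nu}^2-8\tr{K_\mu Y_\nu}\tr{K_\nu Y_\mu}\big).
\end{align*}

\subsection{Comparison}
Substitute $Y_\mu=(-1)^{\mu-1}e_\mu X_\mu$. The symbol $(-1)^{|\sigma(\boldsymbol\nu,\mu)|}\delta_{\mu\nu_1\nu_2\nu_3}$ of \cite{PS} equals $(-1)^{\mu-1}\epsilon_{\mu\nu_1\nu_2\nu_3}$. The two expansions then agree with \cite[Prop.~5.4]{PS} once the following changes are made there.
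\begin{enumerate}
\item In $\cS_4$, the coefficients of $(K_\mu X_\nu)^2$ and $K_\mu^2X_\nu^2$ are doubled, both for $\mu=\nu$ and for $\mu\neq\nu$.
\item In $\cB_4$, the factor $e_\mu e_\nu$ is moved from $\tr{K_\mu K_\nu}^2$ to $\tr{K_\mu^2}\tr{K_\nu^2}$, and likewise with $X$ in place of $K$.
\item In $\cB_4$, the term $\tr{X_{\mu_1}}\tr{K_\nu X_{\mu_2}X_{\mu_3}}$ is multiplied by $\eta e_{\mu_2}e_{\mu_3}$.
\item In both parts, the terms above that contain all four letters $K_\mu,K_\nu,X_\mu,X_\nu$, with $\mu\neq\nu$, are added.
\end{enumerate}

\end{document}
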